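\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A sharp criterion for functional limit theorems]{A sharp criterion for functional limit theorems for self-interacting random walks}
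\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosygina, Mar\^ech\'e, Mountford and Peterson showed that a recurrent walk on $\Z$ obeys a functional limit theorem if its local time profiles converge jointly with their merge points, provided that the limiting profiles are powers of squared Bessel processes, are jointly Markov, and satisfy a uniform merging bound. We remove these three assumptions and the restriction to power-law scaling. Given a joint Ray-Knight theorem, we find necessary and sufficient conditions for the convergence of the walk, and likewise for its local times. We then prove a functional limit theorem for T\'oth's self-repelling walks with superpolynomially decaying weights, under a regular variation hypothesis. The limit is an explicit time change of the true self-repelling motion. For the weights $e^{-\beta j^\kappa}$, $0<\kappa<1$, this constructs the generalized true self-repelling motion and proves convergence to it, which was an open problem. The weights $(j!)^{-\theta}$ give every scaling exponent in $(2/3,1)$ and violate the uniform merging bound.
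\end{abstract}

\maketitle

\section{Introduction}

A self-interacting walk on $\Z$ is not a Markov process, but its local time profile at an inverse local time is often a Markov chain in the space variable. T\'oth \cite{T94,T95,T96} used this to prove limit theorems for the profiles, called generalized Ray-Knight theorems (RKTs), for several families of walks. This paper determines exactly when a joint RKT, that is, joint convergence of finitely many profiles, implies convergence of the rescaled path. It also finds the scaling limits of a large class of T\'oth's walks. We first recall the models and what is known about them.

\subsection{T\'oth's walks and earlier results}
Fix a weight function $w:\Z_+\to(0,\infty)$. Let $X_0=0$, and let $\ell_i(k)$ count the crossings of the edge $\{k,k+1\}$ in the first $i$ steps. The walk makes nearest-neighbor steps with
\begin{equation}\label{sirw}
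P(X_{i+1}=X_i+1\mid X_0,\dots,X_i)=\frac{w(\ell_i(X_i))}{w(\ell_i(X_i))+w(\ell_i(X_i-1))}.
\end{equation}
For non-increasing $w$, four families have been studied.
\begin{enumerate}[--]
\item Asymptotically free walks, where $w$ has a positive limit. They converge to Brownian motions perturbed at extrema \cite{KMP23}.
\item Polynomially self-repelling walks, where $w(j)\approx j^{-\alpha}$. Yu \cite{Yu26} proved a joint RKT and constructed the limit, and convergence was proved in \cite{KMMP}.
\item The ``true'' self-avoiding walk, $w(j)=e^{-\beta j}$. Kosygina and Peterson \cite{KP25} proved convergence to the true self-repelling motion (TSRM) of T\'oth and Werner \cite{TW98}. A related lattice model was treated earlier in \cite{NR06}.
\item Generalized bond repulsion, $w(j)=e^{-\beta j^\kappa}$ with $0<\kappa<1$. T\'oth \cite{T94} found the scaling exponent and the limit of a single profile. The construction of a limiting process is stated as an open problem in \cite[Appendix C]{KMMP}.
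\end{enumerate}

The closest earlier work is that of Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP}. Their main theorem applies to a recurrent walk whose local times scale as a power of distance and satisfy an \emph{augmented} joint RKT, in which the endpoints and merge points of the profiles converge as well. It gives a functional limit theorem under three assumptions on the limiting curves. Each curve is a concatenation of powers of squared Bessel processes (Assumption 1). The curves are jointly Markov (Assumption 2). Curves started at $(k,\ell)$ and $(k,\ell+1)$ merge within distance $1/2$ with probability bounded below, uniformly in $(k,\ell)\in\Z\times\Z_+$ (Assumption 3).

Theorem \ref{thm:X} below replaces all of this by an equivalence. It makes no assumption on the law of the curves and allows any scaling. The walk converges if and only if the merge points converge, the limiting curves are locally finite, and other curves merge into each curve from above along its whole length. Under Assumptions 1 and 2 the last property follows from the others, so local finiteness is the exact replacement for Assumption 3 (Corollary \ref{cor:markov}). Theorem \ref{thm:L} is the corresponding result for local times. The proofs use only the ordering of the curves, and need no quantitative merging estimate.

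Most of the estimates in the paper go into Theorem \ref{thm:app}, which treats superpolynomially decaying weights. It settles the fourth family above. It also covers walks that cannot satisfy the hypotheses of \cite{KMMP}, either because the scaling is not a pure power or because Assumption 3 fails. Every self-similarity exponent in $[1/2,1)$ occurs among the limits.

Several ideas are borrowed. Recovering a path from the areas under its profiles, local finiteness, and the duality between forward and backward curves all come from \cite{TW98}; see also \cite{Mar26,Yu26}. The reduction of a joint RKT to its one-sided versions appears in \cite{KP25,KMMP}. Hypothesis \eqref{K} is a version of the tightness criterion of \cite{FINR}. We use Rubin's construction \cite{Dav90}, power Lyapunov functions in the manner of Lamperti \cite{Lam60}, and the observation from \cite[Section 5.2]{KMMP} that the square root of the gap between two profiles is a supermartingale.

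\subsection{Organization of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:order} derives the order properties of the limiting curves, and Section \ref{sec:proofs} proves the general theorems. Section \ref{sec:app} treats superpolynomial weights, using one-site estimates proved in Appendix \ref{app}.

\section{Main results}\label{sec:main}

For each $n\ge1$, let $(X^n_i)_{i\ge0}$ be a process on $\Z$ that starts at $0$, has steps in $\{-1,0,1\}$, and almost surely visits every site infinitely often. The case of a single walk is $X^n=X$. Fix any sequence $g(n)\to\infty$ and put
\[
\cX_n(t)=\frac{X^n_{\fl{tng(n)}}}{n},\qquad
\cL_n(t,y)=\frac{\#\{i\le tng(n):X^n_i=\fl{ny}\}}{g(n)}.
\]
For $p=(x_p,h_p)\in\mathbb H:=\R\times(0,\infty)$, let
\[
T^n_p=\inf\{t:\cL_n(t,x_p)>h_p\},\qquad \Lambda^n_p=\cL_n(T^n_p,\cdot).
\]

\begin{definition}
A \textbf{joint RKT} holds if, for all $p_1,\dots,p_N\in\mathbb H$, the vector $(\Lambda^n_{p_i})_{i\le N}$ converges in law in $D(\R)^N$ to a vector $(\Lambda_{p_i})_{i\le N}$ of compactly supported functions.
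\end{definition}

The limiting curves need not be continuous. By Kolmogorov's theorem, any countable family of them can be defined on one probability space. Let $Q=\mathbb H\cap\mathbb Q^2$ and $Q_o=Q\cup\{o\}$, where $o=(0,0)$, $T^n_o=0$ and $\Lambda^n_o=\Lambda_o=0$. Define
\[
T_p=\int_\R\Lambda_p(y)\,dy,
\]
and write $p\prec q$ if $T_p<T_q$ and $p\preceq q$ if $T_p\le T_q$.

Let $I^n_{p,q}$ be the smallest interval containing the values of $\cX_n$ between the times $T^n_p$ and $T^n_q$. Let $I_{p,q}$ be the smallest closed interval containing $x_p$, $x_q$ and $\{y:\Lambda_p(y)\ne\Lambda_q(y)\}$. We identify an interval with the pair of its endpoints. Up to $O(1/n)$, the endpoints of $I^n_{p,q}$ are the points where $\Lambda^n_p$ and $\Lambda^n_q$ merge. The \emph{mirror image} of a statement is obtained by exchanging left and right.

\begin{cond}[Merge points converge]\label{C1}
For all $p,q\in Q_o$, $(\Lambda^n_p,\Lambda^n_q,I^n_{p,q})\Longrightarrow(\Lambda_p,\Lambda_q,I_{p,q})$.
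\end{cond}

\begin{cond}[Local finiteness]\label{C2}
Almost surely, for all $r\in Q$ and all rational $a<b$, the curves $\Lambda_p$ with $p\in Q$, $p\preceq r$ and $x_p\le a$ have finitely many distinct restrictions to $(b,\infty)$.
\end{cond}

\begin{cond}[Merging from above]\label{C3}
Almost surely, for all $p\in Q_o$ and all rational $a,b$ with $x_p<a<b$, there is $q\in Q$ such that $p\prec q$, $x_q\in(a,b)$ and $\Lambda_q=\Lambda_p$ on $(b,\infty)$. The mirror image also holds.
\end{cond}

\begin{theorem}\label{thm:X}
Suppose that a joint RKT holds. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cX_n$ converges in law in $D([0,\infty))$.
\item $(\cX_n)$ is tight in $D([0,\infty))$.
\item Conditions \ref{C1}, \ref{C2} and \ref{C3} hold.
\item Condition \ref{C1} holds, and almost surely there is a continuous $\fX:[0,\infty)\to\R$ with $\fX(T_p)=x_p$ for all $p\in Q_o$.
\end{enumerate}
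In this case $\fX$ is unique, $\cX_n\Longrightarrow\fX$ jointly with the curves, and $\Lambda_p$ is the occupation density of $\fX$ at time $T_p$.
\end{theorem}

The augmented joint RKT of \cite{KMMP} implies Condition \ref{C1}. Indeed, it says that the endpoints of $I^n_{p,q}$ converge to the first meeting points of $\Lambda_p$ and $\Lambda_q$ on either side of $x_p,x_q$. The discrete curves agree beyond their merge points, hence so do the limits, and so these meeting points are the endpoints of $I_{p,q}$.

For curves with a Markov property, Condition \ref{C3} can be dropped.

\begin{corollary}\label{cor:markov}
Suppose that a joint RKT with continuous curves and Condition \ref{C1} hold. Suppose also that the following statements and their mirror images hold for all $p\in Q_o$ and all rational $a,b$ with $x_p<a<b$.
\begin{enumerate}[(a)]
\item $\Lambda_p(a)$ has no atom in $(0,\infty)$ and is independent of $(\Lambda_{a,h}|_{[a,\infty)})_{h\in\mathbb Q,\,h>0}$.
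\item If $P(\Lambda_p(a)=0)>0$, then $P(\Lambda_{a,h}=0\text{ on }(b,\infty))\to1$ as $h\downarrow0$.
\end{enumerate}
Then $\cX_n$ converges in law if and only if Condition \ref{C2} holds.
\end{corollary}

Assumption 2 of \cite{KMMP} gives the independence in (a). Their Assumption 1 gives the rest of (a) and (b), because a curve can have an atom at $0$ only in the region where it is absorbed. So the corollary applies under their hypotheses with Assumption 3 deleted.

The local times converge under weaker hypotheses than the path does. Define
\[
\fL(t,y)=\sup\{\Lambda_p(y):p\in Q_o,\ T_p\le t\}.
\]

\begin{theorem}\label{thm:L}
Suppose that a joint RKT holds and that $(I^n_{o,p})_{n\ge1}$ is tight for each $p\in Q$.
\begin{enumerate}[(i)]
\item The map $t\mapsto\fL(t,\cdot)$ is continuous in $L^1(\R)$, and $\cL_n\Longrightarrow\fL$ in $D([0,\infty);L^1(\R))$.
\item $\cL_n$ converges in law to a jointly continuous field, uniformly on the sets $[0,T]\times\R$, if and only if almost surely $\{\Lambda_p:p\in Q,\,p\preceq r\}$ is equicontinuous for every $r\in Q$. The limit is then $\fL$.
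\item The equicontinuity in (ii) holds if, for all $K,\e>0$,
\begin{equation}\label{K}
\sup_{p\in Q,\ |x_p|\le K,\ h_p\le K}P\Big(\sup_{|y-x_p|\le\delta}|\Lambda_p(y)-h_p|>\e\Big)=o(\delta)\qquad\text{as }\delta\downarrow0.
\end{equation}
\end{enumerate}
The convergence is joint with that of the curves, and with that of $\cX_n$ when $\cX_n$ converges.
\end{theorem}

Assumption 1 of \cite{KMMP} implies \eqref{K}, by \cite[Corollary 3.11]{KMMP}.

\begin{remark}
Take simple random walk and $g(n)=n$. Preceding it by a straight trip from $0$ to $n$ and back leaves the limiting curves unchanged, and only Condition \ref{C1} fails. If we make only the outward trip and start the walk from $n$, then only Condition \ref{C3} fails. Condition \ref{C2} fails for the deterministic curves $(h^\beta+B(|x|-|y|))_+^{1/\beta}$ discussed in \cite[Remark 2.3]{KMMP}. Theorem \ref{thm:X} applies along subsequences, so no walk with these curves has a tight subsequence. Non-convergence for one such model was proved in \cite{MM}.
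\end{remark}

We now return to the walks \eqref{sirw}. Let $w$ be non-increasing and eventually strictly decreasing, and put
\[
\varphi(j)=\log\frac{w(j)}{w(j+1)},\qquad \lambda(j)=\frac1{e^{\varphi(j)}-1}.
\]
We assume that, for some $\rho\in(-\infty,1]$,
\begin{equation}\label{W}
\frac{\lambda(j)}{j}\to0\qquad\text{and}\qquad \frac{\lambda(j+1)}{\lambda(j)}=1+\frac{\rho+o(1)}{j}\qquad\text{as }j\to\infty.
\end{equation}
The first relation makes $w$ decay faster than any power. The second makes $\lambda$ regularly varying of index $\rho$, and implies the first if $\rho<1$. Set
\[
\gamma=\frac1{2-\rho}\in(0,1],\qquad \nu=\frac1{2\gamma},\qquad
\sigma_\beta^2=\frac{\sum_{x\in\Z}x^2e^{-\beta x^2}}{\sum_{x\in\Z}e^{-\beta x^2}},\qquad V(u)=4\sigma^2_{\varphi(\fl u)}.
\]
We have $V\sim2\lambda$ when $\lambda\to\infty$ and $V\sim8\lambda$ when $\lambda\to0$. Thus $V\asymp\lambda$, and $V$ is regularly varying of index $\rho$. Hence there is a sequence $g$, regularly varying of index $\gamma$, with
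\begin{equation}\label{g}
g(n)^2\sim\nu^2\,n\,V(g(n)).
\end{equation}

To describe the limit we need the following results of \cite{TW98}; see also \cite[Section 2]{Mar26}. A \emph{reflected/absorbed Brownian motion} (RAB) from $(x,h)\in\mathbb H$ is a standard Brownian motion indexed by $y\ge x$ and started at $h$. It is reflected at $0$ while $y<0$, and stopped at its first zero in $[0,\infty)$. There is a family of curves $(W_{x,h})_{(x,h)\in\mathbb H}$ on $\R$ such that, to the right of their starting points, any finitely many are RABs that move independently until they meet and then coalesce. To the left,
\begin{equation}\label{dual}
W_{x,h}(y)=\sup\{h'>0:W_{y,h'}(x)<h\},\qquad y<x,
\end{equation}
with $\sup\emptyset=0$. The TSRM is a continuous process $\fY$ started at $0$, with a local time $\fM(t,y)$ that is continuous and non-decreasing in $t$, such that
\begin{equation}\label{TW}
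\fY(t)=x\quad\text{and}\quad\fM(t,\cdot)=W_{x,h}\qquad\text{for } t=\int_\R W_{x,h}(y)\,dy.
\end{equation}

\begin{theorem}\label{thm:app}
Let $X$ be the walk \eqref{sirw} with weights satisfying \eqref{W}, and let $g$ satisfy \eqref{g}. Define
\[
A(t)=\int_\R\fM(t,y)^{2\gamma}\,dy,\qquad \fX_\gamma(A(t))=\fY(t),\qquad \fL_\gamma(A(t),y)=\fM(t,y)^{2\gamma}.
\]
Then $\fX_\gamma$ is a continuous process on $[0,\infty)$ with jointly continuous local time $\fL_\gamma$, and
\[
(\cX_n,\cL_n)\Longrightarrow(\fX_\gamma,\fL_\gamma),
\]
uniformly in space and locally uniformly in time. The walk is recurrent and satisfies a joint RKT with curves $\Lambda_{x,h}=(W_{x,h^\nu})^{2\gamma}$.
\end{theorem}

By Brownian scaling, $\fX_\gamma$ is self-similar with exponent $1/(1+\gamma)$. Here are four examples. The third is the known case \cite{KP25,KMMP}.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c|c}
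w(j)&\gamma&g(n)&\text{exponent}\\\hline
\exp(-\log^2(1+j))&1&n/(4\log n)&\frac12\\
e^{-\beta j^\kappa},\ 0<\kappa<1&\frac1{1+\kappa}&\big(\frac{(1+\kappa)^2}{2\beta\kappa}\,n\big)^{1/(1+\kappa)}&\frac{1+\kappa}{2+\kappa}\\
e^{-\beta j}&\frac12&2\sigma_\beta\sqrt n&\frac23\\
(j!)^{-\theta},\ \theta>0&\frac1{2+\theta}&\big(2(2+\theta)^2n\big)^{1/(2+\theta)}&\frac{2+\theta}{3+\theta}
\end{array}
\]

\begin{remark}
The curves from $(0,\ell)$ and $(0,\ell+1)$ are powers of Brownian motions started at distance $(\ell+1)^\nu-\ell^\nu$. For factorial weights $\nu>1$, so this distance tends to infinity and Assumption 3 of \cite{KMMP} fails. The walk nevertheless converges, and its curves are jointly Markov powers of squared Bessel processes. The weights $e^{-\beta j^\kappa}$ with $\kappa>1$ do not satisfy \eqref{W}, and we make no claim about them.
\end{remark}

\subsection{Notation}
Spaces $D(\cdot)$ carry the Skorokhod $J_1$ topology, and $\Longrightarrow$ denotes convergence in law. If $f_n\to f$ in $D(\R)$, then the $f_n$ are locally uniformly bounded, and $f_n(x)$ can accumulate only at $f(x-)$ and $f(x)$. When we use Skorokhod's representation for functionals of the walks, we realize the walks on the same space by sampling from their conditional laws. Constants $c,C>0$ may change from line to line. Standard facts on regular variation are taken from \cite[Section 1.5]{BGT}.

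\section{The joint RKT orders the limiting curves}\label{sec:order}

In this section we assume only a joint RKT.

\begin{lemma}\label{lem:order}
For any countable set of points in $\mathbb H\cup\{o\}$ containing $Q_o$, the following hold almost surely for all $p,q$ in the set.
\begin{enumerate}[(i)]
\item $\Lambda_p\le\Lambda_q$ if and only if $p\preceq q$.
\item $h_p\in\{\Lambda_p(x_p-),\Lambda_p(x_p)\}$.
\item If $\Lambda_p(y)<\Lambda_q(y)$ and $\e>0$, there is $r\in Q$ with $p\prec r\prec q$ and $y<x_r<y+\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any two discrete curves are ordered pointwise, and this passes to the limit. Ordered right-continuous functions with equal integrals coincide, so (i) follows. Part (ii) holds because $\Lambda^n_p(x_p)\to h_p$.

For (iii), right-continuity gives rationals $h'<h<h''$ such that $\Lambda_p<h'$ and $\Lambda_q>h''$ on some interval $(y,y+\e')$ with $\e'<\e$. Take $r=(x,h)$ with $x$ rational in this interval. By (ii), neither $\Lambda_r\le\Lambda_p$ nor $\Lambda_r\ge\Lambda_q$ is possible.
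\end{proof}

\begin{lemma}\label{lem:dense}
Almost surely $\{T_p:p\in Q\}$ is dense in $[0,\infty)$.
\end{lemma}

\begin{proof}
Fix $0<t_1<t_2$, and let $E$ be the event that no $T_p$, $p\in Q$, lies in $[t_1,t_2]$. With $p$ ranging over $Q_o$ and $\inf\emptyset=\infty$, put
\[
f_1=\sup\{\Lambda_p:T_p<t_1\},\qquad f_2=\inf\{\Lambda_p:T_p>t_2\}.
\]
The curves are totally ordered, so $\int f_1\le t_1<t_2\le\int f_2$. Suppose that $P(E)>0$. By Fubini's theorem there is a deterministic $y$ such that, with positive probability, $E$ occurs, $f_1(y)<f_2(y)$, and every $\Lambda_p$, $p\in Q$, is continuous at $y$.

Adjoin the curves $\Lambda_{y,h}$ with rational $h>0$, and work on this event. If $f_1(y)<h<f_2(y)$, then by Lemma \ref{lem:order}(i),(ii) the point $(y,h)$ comes strictly after every $p\in Q_o$ with $T_p<t_1$ and strictly before every $p\in Q$ with $T_p>t_2$. By Lemma \ref{lem:order}(ii), three such values of $h$ cannot all give the same curve. Lemma \ref{lem:order}(iii) then gives $r\in Q$ strictly between two of these points. Hence $T_r\in[t_1,t_2]$, contradicting $E$.
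\end{proof}

\section{Proofs of Theorems \ref{thm:X} and \ref{thm:L} and Corollary \ref{cor:markov}}\label{sec:proofs}

The interval $I_{p,q}$ is a function of the curves. So Condition \ref{C1} and the joint RKT imply joint convergence of all curves and intervals indexed by $Q_o$. Under Condition \ref{C1} we may therefore assume that, almost surely,
\begin{equation}\label{as}
\Lambda^n_p\to\Lambda_p\quad\text{and}\quad I^n_{p,q}\to I_{p,q}\qquad\text{for all }p,q\in Q_o.
\end{equation}
The supports of $\Lambda^n_p$ are then bounded in $n$. Since $\int\Lambda^n_p=T^n_p+o(1)$, bounded convergence gives
\begin{equation}\label{area}
\Lambda^n_p\to\Lambda_p\text{ in }L^1(\R),\qquad T^n_p\to T_p.
\end{equation}
As $\cX_n(T^n_r)\to x_r$, it follows that
\begin{equation}\label{between}
p\prec r\prec q\quad\text{implies}\quad x_r\in I_{p,q}.
\end{equation}

\begin{lemma}\label{lem:cross}
Under Condition \ref{C1}, Condition \ref{C2} and its mirror image are each equivalent to the following statement.
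\begin{itemize}
\item[$(*)$] Almost surely, for all $r\in Q$ and $a<b$, the chains $p_1\prec\dots\prec p_N\preceq r$ in $Q$ whose abscissas are alternately $\le a$ and $\ge b$ have bounded length.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $a,b$ rational. Given such a chain and a rational $b'\in(a,b)$, \eqref{between} shows that its points with abscissa $\le a$ give curves with pairwise distinct restrictions to $(b',\infty)$. So Condition \ref{C2} implies $(*)$.

Conversely, suppose that $N$ of the curves in Condition \ref{C2} have distinct restrictions to $(b,\infty)$. Lemma \ref{lem:order}(iii) inserts a point with abscissa $>b$ between each consecutive pair. This gives a chain of length $2N-1$. The same arguments apply to the mirror image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:X}]
A function $\fX$ as in (iv) is unique by Lemma \ref{lem:dense}. By Lemma \ref{lem:order}(iii), it satisfies
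\begin{equation}\label{range}
I_{p,q}\subset\fX([T_p,T_q])\qquad\text{for }p\preceq q.
\end{equation}
It is clear that (i) implies (ii).

\emph{(ii) implies (iv).} Every subsequence has a further subsequence along which $\cX_n$ and the curves indexed by $Q$ converge jointly, and we may assume that they converge almost surely. The jumps of $\cX_n$ are at most $1/n$. So its limit $\fX$ is continuous, and the convergence is locally uniform. For continuous, compactly supported $f\ge0$,
\[
\int_0^{T^n_p}f(\cX_n(t))\,dt\longrightarrow\int_\R f\Lambda_p.
\]
Let $T'\in[0,\infty]$ be a limit point of $T^n_p$. Fatou's lemma gives $\int_0^{T'}f(\fX(t))\,dt\le\int f\Lambda_p$, and letting $f\uparrow1$ gives $T'\le T_p<\infty$. Since $T'$ is finite, the inequality is in fact an equality for every $f$. Therefore $T^n_p\to T_p$, $\fX(T_p)=x_p$, and $\Lambda_p$ is the occupation density of $\fX$ at time $T_p$.

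For $p\preceq q$ we obtain $I^n_{p,q}\to\fX([T_p,T_q])$. If $T_p<T_q$, this range is the support of the occupation measure $(\Lambda_q-\Lambda_p)\,dy$, so it equals $I_{p,q}$. If $T_p=T_q$, both sets equal $\{x_p\}$. The subsequence was arbitrary, so Condition \ref{C1} holds.

\emph{(iv) implies (i).} Assume \eqref{as} and let $t_n\to t$. Choose $p,q$ with $T_p<t<T_q$, except that $p=o$ if $t=0$. By \eqref{area}, $\cX_n(t_n)\in I^n_{p,q}$ for large $n$. By \eqref{range}, all limit points of $\cX_n(t_n)$ lie in $\fX([T_p,T_q])$. Lemma \ref{lem:dense} allows us to shrink $[T_p,T_q]$ to $t$, so $\cX_n(t_n)\to\fX(t)$. Thus $\cX_n\to\fX$ locally uniformly.

\emph{(iv) implies (iii).} Local uniform continuity of $\fX$ gives $(*)$, and hence Condition \ref{C2}. For Condition \ref{C3}, take rationals $x\in(a,b)$ and $h>\sup\Lambda_p$. Then $p\prec(x,h)$ by Lemma \ref{lem:order}, so $\fX$ visits $x$ after time $T_p$. Let $t$ be the first such time. Choose $q\in Q$ with $T_q\in(T_p,t)$ so close to $t$ that $x_q>a$. Since $\fX<b$ on $[T_p,T_q]$, \eqref{range} gives $\Lambda_p=\Lambda_q$ on $(b,\infty)$. The mirror image is proved in the same way.

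\emph{(iii) implies (iv).} If $p\in Q$ and $p\preceq r$, then $x_p$ lies in the compact support of $\Lambda_r$, by Lemma \ref{lem:order}. Together with $(*)$ and Lemma \ref{lem:dense}, this shows that $x_p$ has a finite limit $x(t+)$ as $T_p\to t$ with $T_p>t$, for every $t\ge0$. Likewise it has a limit $x(t-)$ from the left for every $t>0$.

We claim that $x_p=x(T_p+)$ for all $p\in Q_o$. Otherwise put $t=T_p$ and suppose, by symmetry, that $x_p<a<b<x(t+)$ with $a,b$ rational. Condition \ref{C3} gives $q$ with
\begin{equation}\label{contra}
T_q>t\qquad\text{and}\qquad I_{p,q}\subset(-\infty,b].
\end{equation}
But there is $r$ with $t<T_r<T_q$ and $x_r>b$, which contradicts \eqref{between}.

Next suppose that $x(t-)<a<b<x(t+)$ with $a,b$ rational. Choose $p$ with $T_p<t$ such that $x_{p'}<a$ whenever $T_p\le T_{p'}<t$. The point $q$ given by Condition \ref{C3} has $x_q\in(a,b)$. So $T_q\ge t$, and $T_q\ne t$ by the claim. Thus \eqref{contra} holds and gives the same contradiction. The case $x(t-)>x(t+)$ is symmetric. Hence $\fX(t):=x(t+)$ is continuous and satisfies $\fX(T_p)=x_p$.
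\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:markov}]
We must deduce Condition \ref{C3} from Condition \ref{C2}. By Lemma \ref{lem:cross} it suffices to treat the right side. Fix $p$ and rationals $x_p<a<b$. It is enough to find $q=(a,h')\succ p$ with $\Lambda_q=\Lambda_p$ on $(b,\infty)$, since we may first increase $a$ slightly.

The map $h\mapsto\Lambda_{a,h}|_{(b,\infty)}$, defined for rational $h>0$, is monotone and takes finitely many values on bounded sets. So it is constant near every point of $(0,\infty)$ outside a countable random set. By (a), $\Lambda_p(a)$ almost surely avoids this set. If $\Lambda_p(a)>0$, there are therefore rationals $h<\Lambda_p(a)<h'$ with $\Lambda_{a,h}=\Lambda_{a,h'}$ on $(b,\infty)$, and $\Lambda_p$ lies between these two curves. On the event $\Lambda_p(a)=0$, (b) almost surely gives $h'$ with $\Lambda_p\le\Lambda_{a,h'}=0$ on $(b,\infty)$.
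\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
Passing to subsequences, we may assume that the curves and the intervals $I^n_{o,p}$ converge almost surely. Then \eqref{area} holds. Let $t_n\to t$ and $T_p<t<T_q$, with $p=o$ if $t=0$. For large $n$,
\[
\Lambda^n_p\le\cL_n(t_n,\cdot)\le\Lambda^n_q,\qquad\Lambda_p\le\fL(t_n,\cdot),\,\fL(t,\cdot)\le\Lambda_q.
\]
By Lemma \ref{lem:dense}, $\|\Lambda_q-\Lambda_p\|_{L^1}=T_q-T_p$ can be made arbitrarily small. This proves (i).

Under equicontinuity, $\Lambda^n_p\to\Lambda_p$ uniformly, and $\|\Lambda_q-\Lambda_p\|_\infty$ tends to $0$ with $\|\Lambda_q-\Lambda_p\|_{L^1}$. The same inequalities then give uniform convergence and joint continuity of $\fL$. Conversely, a jointly continuous limit of $\cL_n$ has section $\Lambda_p$ at time $T_p$, which forces equicontinuity. This proves (ii). The limits $\fL$ and $\fX$ are functions of the curves, so all the convergences are joint.

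For (iii), fix rational $K,\e$ and let $\delta=1/m$. There are $O(1/\delta)$ points $(i\delta,j\e)$ in $[-K,K]\times(0,K]$. By \eqref{K}, with probability tending to $1$ as $m\to\infty$, the curve from each such point stays within $\e/3$ of $j\e$ on $[(i-1)\delta,(i+1)\delta]$. No curve crosses these curves. So every curve bounded by $K-2\e$ oscillates by at most $2\e$ on each of these intervals. Almost surely this happens for some $m$, for all rational $K$ and $\e$.
\end{proof}

\section{Superpolynomially self-repelling walks}\label{sec:app}

We now prove Theorem \ref{thm:app}. Throughout, \eqref{W} and \eqref{g} hold and $g=g(n)$.

\subsection{Edge local times as Markov chains}
Let $(\xi_i)_{i\ge0}$ be independent exponential variables of mean $1$. Write $\equiv$ for congruence modulo $2$, and define for integers $u\ge-1$
\[
S_u=\sum_{0\le i\le u,\ i\equiv u}\frac{\xi_i}{w(i)},\qquad F(u)=\min\{v\ge0:v\not\equiv u,\ S_v>S_u\}-1.
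\]
The map $F$ preserves parity, is non-decreasing on each parity class, and fixes $-1$.

When the walk is at a site $k\ne0$, the crossing numbers $u$ and $v$ of the edges to its left and right have opposite parity. Give each site an independent copy of $(S_u)$, and let the walk step right if $S_v<S_u$ and left otherwise. By lack of memory, this realizes \eqref{sirw}. Let $F_k$ be the copy of $F$ at site $k$.

At the origin both crossing numbers are even, so we use an independent copy $(S'_v)$ for the right edge. For even $u$, set $F_0(u)=\min\{v\ge0\text{ even}:S'_v>S_u\}-1$. Since $w$ is non-increasing, $S'_v$ lies stochastically between $S_{v-1}$ and $S_{v+1}$. Hence
\begin{equation}\label{origin}
F_0(u)\text{ lies stochastically between }F(u)-1\text{ and }F(u)+1.
\end{equation}

If $X_i<k$, then the last step from $k$, if there was one, went left at crossing number $\ell_i(k-1)-1$. The right steps made from $k$ are those whose clocks precede the clock of that step. Therefore
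\begin{equation}\label{chain}
Z_k:=\ell_i(k)-1\quad\text{satisfies}\quad Z_k=F_k(Z_{k-1})\quad\text{for all }k>X_i.
\end{equation}
Here $Z_k$ is even for $k<0$ and odd for $k\ge0$. The next proposition is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:urn}
Write $\lambda=\lambda(u)$ and $s=\sqrt{1+\lambda}$. The following hold as $u\to\infty$.
\begin{enumerate}[(i)]
\item $P(|F(u)-u|>d)\le C(\lambda\wedge1)e^{-cd/s}$ for all $d\ge1$.
\item $E[F(u)-u]=(\rho/4+o(1))V(u)/u$ and $E[(F(u)-u)^2]\sim V(u)$.
\item For each $K>2$, $\Cov(F(u),F(u'))=o(\lambda)$ uniformly over $u'\equiv u$ with $(1+1/K)u\le u'\le Ku$.
\item There is $\delta_0>0$ such that, for large $u$ and all $u'\equiv u$ with $0<u'-u\le\delta_0u$,
\[
E\sqrt{F(u')-F(u)}\le\sqrt{u'-u}-\lambda u^{-3/2}.
\]
\end{enumerate}
\end{proposition}

Part (i) gives $E|F(u)-u|^3=o(\lambda u)$, and shows that $P(|F(u)-u|>\e u)$ decays faster than any power of $u$. By Taylor's formula and $\nu=1-\rho/2$, for every $\theta>0$,
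\begin{equation}\label{power}
E[(F(u)+1)^\theta]-(u+1)^\theta=\tfrac\theta2\big(\theta-\nu+o(1)\big)V(u)u^{\theta-2}.
\end{equation}
Put $\psi_n(u)=((u+1)/g)^\nu$. Let $\mathcal C$ be the set of smooth functions on $[0,\infty)$ whose derivative has compact support in $(0,\infty)$. Then
\begin{equation}\label{gen}
\sup_{u\ge-1}\Big|nE\big[f(\psi_n(F(u)))-f(\psi_n(u))\big]-\tfrac12f''(\psi_n(u))\Big|\to0\qquad\text{for }f\in\mathcal C.
\end{equation}
Indeed, for $u/g$ in a compact subset of $(0,\infty)$, \eqref{g} gives $\nu^2nV(u)/u^2\sim\psi_n(u)^{-2}$. There the increment of $\psi_n$ has mean $o(1/n)$ by \eqref{power}, second moment $(1+o(1))/n$, and third absolute moment $o(1/n)$. For the remaining $u$, monotonicity of $F$ and part (i) show that $f\circ\psi_n$ changes with probability $o(1/n)$.

\subsection{Absorption, reflection and merging}
In the next lemma, $Z$ and $Z'$ are obtained by applying the same sequence of independent copies of $F$ to deterministic initial values.

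\begin{lemma}\label{lem:three}
\begin{enumerate}[(i)]
\item If $Z_0$ is odd, then $Z$ hits $-1$ almost surely. For each $\eta>0$ there is $\delta>0$ such that, for large $n$ and odd $Z_0\le\delta g$, it does so within $\eta n$ steps with probability at least $1-\eta$.
\item Fix $R,T,\e>0$, and let $Z_0\le Rg$ be even. For large $n$, the expected number of $k\le Tn$ with $Z_k\le\e g$ and $\max_{j\le k}Z_j\le Rg$ is at most $C_R\,\e^{\nu/2}n$.
\item For all $\e,\eta\in(0,1)$ there is $\delta>0$ with the following property for large $n$. If $\e g\le Z_0\le g/\e$, $Z_0'\equiv Z_0$ and $0\le Z'_0-Z_0\le\delta g$, then $Z$ and $Z'$ meet within $\eta n$ steps with probability at least $1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta<2\nu$, the function $V(u)u^{\theta-2}$ is regularly varying of negative index $\theta-2\nu$. So, for a large fixed $u_0$ and all large $n$,
\begin{equation}\label{min}
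\min_{u_0<u\le\e g}V(u)u^{\theta-2}\ge c\,\e^{\theta-2\nu}g^\theta/n.
\end{equation}

(i) Take $\theta=\nu/2$. By \eqref{power}, $(Z_k+1)^\theta$ is a supermartingale while $Z_k>u_0$. So $Z$ cannot tend to infinity. From every odd state it jumps to $-1$ with positive probability, and hence it is absorbed almost surely.

Now let $Z_0\le\delta g$. By \eqref{min} and optional stopping, the exit time from $(u_0,g]$ has mean at most $C\delta^\theta n$, and the exit is upward with probability at most $C\delta^\theta$. From the finite set $[-1,u_0]$, the absorption time is tight and does not depend on $n$.

(ii) Take $\theta=3\nu/2$ and $f(u)=((u\vee u_0)+1)^\theta$. The drift of $f(Z)$ is positive for $u>u_0$ by \eqref{power}. For $u\le u_0$ it is at least a positive constant, since $P(F(u)>u_0)>0$. By \eqref{min} it is at least $c\e^{-\nu/2}g^\theta/n$ on $[0,\e g]$. Stop the chain after $\fl{Tn}+1$ steps, or when it exceeds $Rg$. The stopped value of $f(Z)$ has mean at most $C_Rg^\theta$, because Proposition \ref{prop:urn}(i) controls the overshoot. Summing the drifts gives the claim.

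(iii) Let $\Delta=Z'-Z$. Let $\tau$ be the first time at which $\Delta=0$, $\Delta>\delta_0\e g/2$, or $Z\notin[\e g/2,2g/\e]$. Before $\tau$, Proposition \ref{prop:urn}(iv) and \eqref{g} show that $\sqrt\Delta$ has drift at most $-c_\e\sqrt g/n$. Hence
\[
E\tau\le C_\e\sqrt\delta\,n,\qquad P(\Delta_\tau>\delta_0\e g/2)\le C_\e\sqrt\delta.
\]
Apply \eqref{gen} to a nonnegative $f\in\mathcal C$ such that $f\circ\psi_n$ equals $0$ on $[\e g,g/\e]$ and $1$ off $[\e g/2,2g/\e]$. This shows that the third alternative has probability at most $C_\e E\tau/n$. Now take $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:rec}
The walk $X$ almost surely visits every site infinitely often.
\end{lemma}

\begin{proof}
Since $S_u\to\infty$, the neighbors of a site that is visited infinitely often are also visited infinitely often. By symmetry it remains to exclude $X_i\to+\infty$. On that event there is an odd $Z_0$ with $\ell_i(0)\le Z_0+1$ for all $i$. Put $Z_k=F_k(Z_{k-1})$ for $k\ge1$.

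Suppose that $\ell_i(k-1)\le Z_{k-1}+1$ for all $i$. A right step from $k$ at crossing number $v$ then requires $S_v<S_{Z_{k-1}}$ at that site, so $v\le Z_k-1$. Hence $\ell_i(k)\le Z_k+1$ for all $i$. By Lemma \ref{lem:three}(i), applied to every odd initial value, some edge is never crossed. This is a contradiction.
\end{proof}

\subsection{The joint RKT}

\begin{proposition}\label{prop:forward}
Let $(x_i,h_i)\in\mathbb H$, $i\le N$, be distinct. Let $Z^i$ solve $Z^i_k=F_k(Z^i_{k-1})$ for $k>k_i$, with $Z^i_{k_i}=u_i$. Here $k_i,u_i$ are deterministic, $k_i/n\to x_i$, $u_i/g\to h_i$, and $u_i$ is even exactly when $k_i<0$. Then the processes
\[
Y^n_i(y)=\psi_n\big(Z^i_{\fl{ny}\vee k_i}\big),\qquad y\ge x_i,
\]
converge in law, locally uniformly, to independent coalescing RABs from the points $(x_i,h_i^\nu)$. The absorption sites and pairwise merging sites of the chains, divided by $n$, converge jointly to those of the limit.
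\end{proposition}

\begin{proof}
\emph{Tightness.} Let $f\in\mathcal C$. By \eqref{gen} for $f$ and $f^2$, the drift and the conditional variance of each increment of $f(Y_i^n)$ are $O(1/n)$. The exception is the single step at the origin, which tends to $0$ in $L^2$ by \eqref{origin}. By Proposition \ref{prop:urn}(i), the largest jump on a bounded interval tends to $0$ in probability. So $f(Y^n_i)$ is tight, with continuous limit points.

Now take $f\ge0$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and apply \eqref{gen} to $f(\cdot/R)$. The probability that $Y^n_i$ exceeds $2R$ on a given bounded interval is $O(R^{-2})+o(1)$. Functions in $\mathcal C$ approximate the identity locally uniformly, so $Y^n_i$ is itself tight, with continuous limit points.

Pass to a subsequence along which the processes converge to $(Y_i)_{i\le N}$, jointly with the rescaled absorption and merging sites, which may a priori have infinite limits. In the joint filtration of the $Y_i$, the process $f(Y_i)-\frac12\int f''(Y_i)\,dy$ is a martingale for each $f\in\mathcal C$. Approximate the identity by such functions, taken convex near $0$. After localization the martingales converge in $L^2$, and we obtain
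\[
Y_i=h_i^\nu+M_i+K_i,\qquad d\langle M_i\rangle=\mathbf 1_{\{Y_i>0\}}\,dy.
\]
Here $M_i$ is a continuous martingale, and $K_i$ is continuous, non-decreasing, and grows only on $\{Y_i=0\}$.

\emph{The boundary.} By Lemma \ref{lem:three}(ii), the set $\{y\le0:Y_i(y)=0\}$ has Lebesgue measure zero. By Skorokhod's reflection lemma, $Y_i$ is a reflected Brownian motion for $y\le0$.

Let $\zeta$ be the first zero of $Y_i$ in $[0,\infty)$. For each $\delta>0$, the first nonnegative site with $Z^i_k\le\delta g$ is at most $n\zeta+o(n)$. By Lemma \ref{lem:three}(i) and the strong Markov property, the limit of the rescaled absorption site is at most $\zeta$. Since $Y_i$ vanishes after this limit, the two are equal. Thus $Y_i$ is a RAB.

\emph{Independence before meeting.} Let $f_1,f_2\in\mathcal C$ have disjoint compact supports in $(0,\infty)$. By Taylor's formula and Proposition \ref{prop:urn}(i)--(iii), the product of the increments of $f_1(Y^n_i)$ and $f_2(Y^n_j)$ at a site $k\ne0$ has conditional mean $o(1/n)$, uniformly. Hence $\langle f_1(Y_i),f_2(Y_j)\rangle=0$. It follows that $d\langle M_i,M_j\rangle$ vanishes on $\{Y_i\ne Y_j,\ Y_iY_j>0\}$. It also vanishes on $\{Y_iY_j=0\}$, by the Kunita--Watanabe inequality. By L\'evy's theorem, $Y_i$ and $Y_j$ move as independent RABs until their first meeting point, which we now call $\zeta$.

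\emph{Coalescence.} Planar Brownian motion does not hit points. So almost surely either both curves have been absorbed at $\zeta$, or $\zeta\ne0$ and $Y_i(\zeta)>0$. In the first case the chains merge by site $n\zeta+o(n)$, since both are absorbed by then.

In the second case, fix $\eta<\e$ and take $\delta$ from Lemma \ref{lem:three}(iii). Apply that lemma at the first site $k$ with $|k|\ge\e n$ at which the two chains satisfy its hypotheses. On the event $\{|\zeta|>\e,\ \e<Y_i(\zeta)^{2\gamma}<1/\e\}$, this site is at most $n\zeta+o(n)$. Letting $\eta\to0$ and then $\e\to0$ shows that the limit of the rescaled merging site is at most $\zeta$.

In both cases $Y_i=Y_j$ after this limit, so it equals $\zeta$. The curves therefore coalesce when they meet, and distinct curves have orthogonal martingale parts. L\'evy's theorem, applied between successive starting, merging and absorption points, identifies their joint law.
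\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
We apply the general theorems to the walk on edges, defined by $\hat X_0=0$ and $\hat X_i=X_{i-1}\wedge X_i$. Its steps lie in $\{-1,0,1\}$, it is recurrent by Lemma \ref{lem:rec}, and its local time at $k$ is $\ell_i(k)+\mathbf 1_{\{k=0\}}$.

Let $i\ge1$ be an inverse local time of $\hat X$ at $k$. Then $X_i=k$ or $X_{i-1}=k$, and parity determines which. By \eqref{chain}, the profile to the right of $k$ is, up to a bounded error, a chain of the kind in Proposition \ref{prop:forward}. Since $-X$ has the same law as $X$, the proposition also applies to the left of $k$. So the two-sided curves and the intervals $I^n_{p,q}$ are tight. In any subsequential limit the curves are continuous and compactly supported, the intervals equal $I_{p,q}$, and the forward halves have the law of the forward halves of $(W_{x,h^\nu})^{2\gamma}$.

Take such a limit for a countable set of points containing $Q$. Let $(x,h)$ be in the set, and let $(y,h')\in Q$ with $y<x$. Almost surely $\Lambda_{y,h'}(x)\ne h$. The curves are ordered, so $\Lambda_{y,h'}(x)<h$ implies $h'\le\Lambda_{x,h}(y)$, and $\Lambda_{y,h'}(x)>h$ implies $h'\ge\Lambda_{x,h}(y)$. Thus the backward halves are determined from the forward halves by the rule \eqref{dual}. This proves the joint RKT for $\hat X$, with $\Lambda_{x,h}=(W_{x,h^\nu})^{2\gamma}$, and Condition \ref{C1}.

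The function $A$ is continuous by dominated convergence. It is strictly increasing because $\fM$ is non-decreasing in $t$ and $\int\fM(t,y)\,dy=t$. By \eqref{TW},
\[
A\Big(\int_\R W_{x,h^\nu}(y)\,dy\Big)=T_{x,h}.
\]
So $A$ is unbounded by Lemma \ref{lem:dense}, and the continuous path $\fX_\gamma$ satisfies $\fX_\gamma(T_p)=x_p$. This is statement (iv) of Theorem \ref{thm:X}. Each half of each curve is a power of a RAB, so Gaussian tail bounds give \eqref{K}. By \eqref{TW} and Lemma \ref{lem:dense}, $\fL=\fL_\gamma$. Theorems \ref{thm:X} and \ref{thm:L} now give the stated convergence for $\hat X$.

The convergence transfers to $X$. Indeed $|X_i-\hat X_i|\le1$, and the number of visits of $X$ to $k$ by time $i$ differs from $(\ell_i(k-1)+\ell_i(k))/2$ by at most $1$. Finally, $h\mapsto T_{x,h}$ is monotone and continuous in law, so it is almost surely continuous at each fixed $h>0$. Hence the inverse local times of $X$ also converge, and $X$ satisfies the same joint RKT.
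\end{proof}

\appendix

\section{Estimates for the urn at one site}\label{app}

We prove Proposition \ref{prop:urn}. The delicate point is the drift in (ii), which is much smaller than the standard deviation of $F(u)$. We obtain it by writing both tails of $F(u)$ in terms of one function and estimating the discrete derivative of that function. Throughout, $u$ is large, $\lambda=\lambda(u)$, $\varphi=\varphi(u)$ and $s^2=1+\lambda$. Note that $\varphi\ge s^{-2}$.

\subsection{The weights}
From \eqref{W},
\begin{equation}\label{phi}
\varphi(j+1)-\varphi(j)=-\frac{\rho+o(1)}{j(1+\lambda(j))},\qquad j\varphi(j)\to\infty.
\end{equation}
Moreover $\lambda(j)\asymp\lambda$ and $\varphi(j)\asymp\varphi$ when $j\asymp u$. Put $r_k=r_k(u)=w(u)/w(u-k)$ for integers $k\le u$, and $r_k=0$ for $k>u$. Let $\dot r_k=r_k(u+1)-r_k(u)$.

\begin{lemma}\label{lem:r}
For all $k\ge0$,
\[
r_k\le Ce^{-ck\varphi},\quad|\dot r_k|\le\frac{Ck}{us^2}e^{-ck\varphi},\quad|\dot r_{k+1}-\dot r_k|\le\frac{C}{us^2}e^{-ck\varphi},\quad|\varphi(u+k)-\varphi|\le\frac{Ck}{us^2}.
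\]
\end{lemma}

\begin{proof}
The first bound holds for $k\le u/2$ because $\varphi(j)\asymp\varphi$ on $[u/2,u]$. It extends to all $k$ by monotonicity. For $0\le k\le u$ put $b_k=(u+1)/(u+1-k)$. Since $j\varphi(j)\to\infty$, we have $r_k\le C_Bb_k^{-2B}$ for every $B$. Taking the geometric mean of the two bounds gives
\begin{equation}\label{absorb}
r_kb_k^B\le C_Be^{-ck\varphi}.
\end{equation}
By \eqref{W} and \eqref{phi}, there is $B$ such that, for $0\le k<u$, each of
\[
e^{|\varphi(u-k)-\varphi|},\qquad\varphi(u-k-1)/\varphi,\qquad us^2|\varphi(u-k-1)-\varphi(u-k)|
\]
is at most $Cb_k^B$. The second and third bounds now follow from \eqref{absorb} and
\begin{equation}\label{rdot}
\dot r_k=r_k\big(e^{\varphi(u-k)-\varphi}-1\big),\qquad0\le r_k-r_{k+1}\le r_k\varphi(u-k-1),
\end{equation}
after absorbing a factor $k\varphi$ into the exponential. For $k\in\{u,u+1\}$ the quantities to be bounded are $O(u^Br_u)$, and \eqref{absorb} with a larger exponent applies. The last bound follows from \eqref{phi}, since $j(1+\lambda(j))\ge cus^2$ for $j\ge u$.
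\end{proof}

\subsection{Proof of Proposition \ref{prop:urn}(i) and (ii)}
For odd $d\ge1$ let $\pi_d(u)=P(S_{u+d}<S_u)$, with $\pi_d=0$ at negative arguments. By the definition of $F$,
\begin{equation}\label{tails}
P(F(u)>u+d)=\pi_d(u),\qquad P(F(u)<u-d)=\pi_d(u-d).
\end{equation}
Therefore, with sums over odd $d\ge1$,
\begin{equation}\label{moments}
\begin{split}
E[F(u)-u]&=2\sum_d\big(\pi_d(u)-\pi_d(u-d)\big),\\
E[(F(u)-u)^2]&=4\sum_dd\big(\pi_d(u)+\pi_d(u-d)\big).
\end{split}
\end{equation}

We interpolate between $u$ and $u+1$. For $t\in[0,1]$, put $r^t_k=r_k+t\dot r_k$ for $k\ge0$, and $r^t_{-j}=r_{-j}e^{t(\varphi(u+j)-\varphi)}$ for $j\ge1$. Define
\[
M_t(z)=\prod_{k\ge0}\frac1{1-(-1)^kzr^t_k}\prod_{\substack{1\le j\le d\\ j\text{ odd}}}\frac1{1+zr^t_{-j}}.
\]
For $t\in\{0,1\}$, this is the moment generating function of $w(u+t)(S_{u+t}-S_{u+t+d})$. Laplace inversion gives
\begin{equation}\label{invert}
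\pi_d(u+t)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=1/2}M_t(\zeta/s)\,\frac{d\zeta}\zeta,\qquad t\in\{0,1\}.
\end{equation}
From now on $z=\zeta/s$ with $\operatorname{Re}\zeta=1/2$.

\emph{Uniform bounds.} The sequence $(r^t_k)_{k\ge0}$ is non-increasing and starts at $1$, so its alternating sum lies in $[0,1]$. Also $\sum_{k\ge0}(r^t_k)^2\le Cs^2$. Hence the first product is bounded at the real point $1/(2s)$. Adding an imaginary part to $z$ decreases the modulus of each factor, and $r^t_k\ge c$ for the first $m=\fl\lambda+1$ indices. In the second product, $r^t_{-j}\ge1$ and $r^t_{-1}\asymp s^2/\lambda$. Consequently
\[
|M_t(z)|\le C\Big(1+\frac{c|\zeta|^2}m\Big)^{-m/2}\min\Big\{1,\frac{\lambda}{s|\zeta|}\Big\}\,e^{-cd/s}.
\]
Next, $\partial_tM_t=(\Sigma_1-\Sigma_2)M_t$, where
\begin{align*}
\Sigma_1&=\sum_{k\ge0}\frac{(-1)^kz\dot r_k}{1-(-1)^kzr^t_k}=z\sum_{k\ge0}(-1)^k\dot r_k+z^2\sum_{k\ge0}\frac{r^t_k\dot r_k}{1-(-1)^kzr^t_k},\\
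\Sigma_2&=\sum_{j\le d,\ j\text{ odd}}\frac{zr^t_{-j}}{1+zr^t_{-j}}\big(\varphi(u+j)-\varphi\big).
\end{align*}
The denominators in $\Sigma_1$ have modulus at least $1/2$, and the fractions in $\Sigma_2$ have modulus at most $\min\{1,|z|r^t_{-j}\}$. Lemma \ref{lem:r} gives $\sum|\dot r_k|\le Cs^2/u$ and $|\sum(-1)^k\dot r_k|\le C/u$. Therefore
\[
u|\Sigma_1|\le C\min\{s|\zeta|,|\zeta|^2\},\qquad u|\Sigma_2|\le Cd^2/s^2.
\]
Treating $\lambda\le3$ and $\lambda>3$ separately, we obtain
\begin{equation}\label{dom}
|M_t(z)|+u|\partial_tM_t(z)|\le C(\lambda\wedge1)e^{-cd/s}|\zeta|^{-1}.
\end{equation}
Write $\dot\pi_d(u)=\pi_d(u+1)-\pi_d(u)$. By \eqref{invert} and \eqref{dom},
\begin{equation}\label{dom2}
\pi_d(u)+u|\dot\pi_d(u)|\le C(\lambda\wedge1)e^{-cd/s}.
\end{equation}
With \eqref{tails}, this proves (i) for the upper tail, and for the lower tail when $d\le u/2$. The remaining $d$ follow by monotonicity in $d$, since $F(u)\ge-1$.

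\emph{Asymptotics.} It suffices to prove (ii) along sequences $u\to\infty$ on which $\lambda$ converges in $[0,\infty]$. In \eqref{moments}, the terms with $d>u/2$ are negligible by (i). In the other terms we write $\pi_d(u)-\pi_d(u-d)=\sum_{j=1}^d\dot\pi_d(u-j)$. The bounds \eqref{dom} and \eqref{dom2} justify dominated convergence in the integrals and the sums. The limits below are unchanged if $u$ is shifted by $O(s)$, since such a shift multiplies $\lambda$ by $1+o(1)$.

\textbf{Case 1: $\lambda\to\infty$.} If $k/\lambda\to y\ge0$, then \eqref{phi} and \eqref{rdot} give $r_k\to e^{-y}$ and $u\dot r_k\to\rho ye^{-y}$. By Lemma \ref{lem:r}, if $d/s\to x$, then
\[
M_t(z)\to e^{\zeta^2/4-x\zeta/2},\qquad u\Sigma_1\to\rho\zeta^2\int_0^\infty ye^{-2y}\,dy=\frac{\rho\zeta^2}4,\qquad u\Sigma_2\to0.
\]
Let $H(x)$ be the probability that a centered Gaussian variable of variance $2$ exceeds $x$. Then
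\[
H(x)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=1/2}e^{\zeta^2/4-x\zeta/2}\,\frac{d\zeta}\zeta,
\]
so $\pi_d(u)\to H(x)$ and $u\dot\pi_d(u)\to\rho H''(x)$. By \eqref{moments},
\[
\frac u\lambda E[F(u)-u]\to\rho\int_0^\infty xH''(x)\,dx=\frac\rho2,\qquad
\frac1\lambda E[(F(u)-u)^2]\to4\int_0^\infty xH(x)\,dx=2.
\]
This is (ii), since $V\sim2\lambda$.

\textbf{Case 2: $\lambda\to0$.} Now $\varphi\to\infty$, so $u\Sigma_1\to0$ by Lemma \ref{lem:r}. For $d\ge3$ we have $M_t/\lambda\to0$. For $d=1$ we have $M_t/\lambda\to1/(\zeta(1-\zeta))$ and $u\Sigma_2\to-\rho$. The residue of $\zeta^{-2}(1-\zeta)^{-1}$ at $0$ is $1$, so $\pi_1(u)/\lambda\to1$ and $u\dot\pi_1(u)/\lambda\to\rho$. Thus the mean is $(2\rho+o(1))\lambda/u$ and the second moment is $(8+o(1))\lambda$. This is (ii), since $V\sim8\lambda$.

\textbf{Case 3: $\varphi\to\beta\in(0,\infty)$.} Regular variation forces $\rho=0$. Hence $u\Sigma_1\to0$ and $u\Sigma_2\to0$, and the mean is $o(1/u)$. Since $r_k\to e^{-\beta k}$, the probability $\pi_d(u+j)$ has a limit that does not depend on the fixed integer $j$. By \eqref{tails}, $(F(u+j)-u-j)/2$ converges in law to a symmetric distribution $\mu$ on $\Z$, the same for all $j$.

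The density of $S_v$ at $t$ is $w(v)P(S_{v-2}\le t<S_v)$. For $v\not\equiv u$, integrating the product of the densities of $S_u$ and $S_v$ in two ways gives
\[
w(v)P(F(u)=v-1)=w(u)P(F(v)=u-1).
\]
With $v=u+2x+1$, the limit is $e^{-\beta(2x+1)}\mu(x)=\mu(-x-1)=\mu(x+1)$. So $\mu(x)$ is proportional to $e^{-\beta x^2}$, and the second moment tends to $4\sigma_\beta^2$.\qed

\subsection{Proof of Proposition \ref{prop:urn}(iii) and (iv)}
Let $N(t)=\min\{v\ge0:v\not\equiv u,\ S_v>t\}$. This is a pure birth process that jumps from $v$ to $v+2$ at rate $w(v)$. Put $G=S_{u'}-S_u$. Then $N$, $S_u$ and $G$ are independent, and
\[
F(u)=N(S_u)-1,\qquad F(u')=N(S_u+G)-1.
\]

\emph{Proof of (iii).} Let $U(i)=\sum_{0\le v<i,\ v\not\equiv u}1/w(v)$. The process $U(N(t)-1)-t$ is a martingale; compare \cite{T96}. Hence
\begin{equation}\label{U}
E[U(F(u'))\mid F(u)=i]=U(i)+EG.
\end{equation}
Choose $m_1<m_2$ with the parity of $u$ that divide $[u,u']$ into three nearly equal parts. Set $\chi(i)=E[F(u')\vee m_2\mid F(u)=i]$. Birth processes started at $i+1$ and $i+3$ can be coupled so that they stay ordered. Above $m_2$, each increment of $U$ over a step of size $2$ is at least $1/w(m_2)$. So \eqref{U} gives
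\[
0\le\chi(i+2)-\chi(i)\le2w(m_2)\big(U(i+2)-U(i)\big)=\frac{2w(m_2)}{w(i+1)}.
\]
Thus $\chi(\cdot\wedge m_1)$ is Lipschitz with constant $w(m_2)/w(m_1)$, which tends to $0$ by \eqref{phi}. It follows that
\[
\big|\Cov\big(F(u),\chi(F(u)\wedge m_1)\big)\big|\le\frac{w(m_2)}{w(m_1)}\Var F(u)=o(\lambda).
\]
The two truncations matter only on the events $\{F(u)>m_1\}$ and $\{F(u')<m_2\}$. By (i), these have probability $O(e^{-c\sqrt u})$, and all the variables involved have fourth moments $O(u^4)$. By H\"older's inequality, removing the truncations changes the covariance by $o(\lambda)$.

\emph{Proof of (iv).} Let $\Delta=u'-u\le u$ and $\Delta'=F(u')-F(u)$. We first show that
\begin{equation}\label{anti}
E\big(\sqrt{\Delta'}-\sqrt\Delta\big)^2\ge\frac{c\lambda}{\Delta\vee s^2}.
\end{equation}
Put $b=\Delta\wedge s^2$. At least $b/3$ of the exponential summands of $G$ have mean at least $c/w(u')$. So the standard deviation of $G$ satisfies $\sigma_G\ge c\sqrt b/w(u')$. The density of $G$ is log-concave, and a log-concave density on $\R$ is at most the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}.

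Let $a=\eta\sqrt b$ for a small constant $\eta\in(0,1)$, so that $a<\Delta$. Let $J$ be the time interval during which $N$ is within $a$ of $N(S_u)+\Delta$. Then $|\Delta'-\Delta|\le a$ exactly when $S_u+G\in J$. Conditioning on $N$ and $S_u$ gives
\[
P(|\Delta'-\Delta|>a)\ge\tfrac12P(|J|\le\sigma_G/2).
\]
The event $\{F(u)\le u\}=\{S_{u+1}>S_u\}$ has probability at least $1/2$, because $S_{u+1}$ is independent of $S_u$ and stochastically larger. Given a value $F(u)\le u$, the length $|J|$ is a sum of $1+2\fl{a/2}$ independent exponential variables, with rates at least $w(u'+1+2\fl{a/2})$.
\begin{enumerate}[--]
\item If $a<2$, there is one variable, with rate at least $w(u'+1)\ge cw(u')\lambda/s^2$. So $|J|\le\sigma_G/2$ with conditional probability at least $c\lambda/s^2$.
\item If $a\ge2$, then $s\ge2$ and $(a+1)\varphi\le C$. All the rates are at least $cw(u')$, with $c$ independent of $\eta$. For small $\eta$ the conditional mean of $|J|$ is at most $\sigma_G/4$, so $|J|\le\sigma_G/2$ with conditional probability at least $1/2$.
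\end{enumerate}
In both cases $P(|\Delta'-\Delta|>a)\ge c\lambda/s^2$. On this event $(\sqrt{\Delta'}-\sqrt\Delta)^2\ge a^2/(6\Delta)$, and \eqref{anti} follows.

By (ii), $E[\Delta'-\Delta]\le C\lambda/u$. Therefore
\[
E\sqrt{\Delta'}-\sqrt\Delta=\frac{E[\Delta'-\Delta]-E(\sqrt{\Delta'}-\sqrt\Delta)^2}{2\sqrt\Delta}
\le\frac\lambda{2\sqrt\Delta}\Big(\frac Cu-\frac c{\Delta\vee s^2}\Big).
\]
Since $s^2=o(u)$, the last bracket is at most $-2/u$ when $\Delta\le\delta_0u$, $\delta_0$ is small and $u$ is large. This proves (iv).\qed

\begin{thebibliography}{KMMP26}

\bibitem[BGT87]{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem[Dav90]{Dav90} B. Davis, Reinforced random walk, \emph{Probab. Theory Related Fields} 84 (1990), 203--229.

\bibitem[FINR04]{FINR} L.~R.~G. Fontes, M. Isopi, C.~M. Newman and K. Ravishankar, The Brownian web: characterization and convergence, \emph{Ann. Probab.} 32 (2004), 2857--2883.

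\bibitem[KMMP26]{KMMP} E. Kosygina, L. Mar\^ech\'e, T. Mountford and J. Peterson, Functional limit theorems for self-interacting random walks, arXiv:2610.28935.

\bibitem[KMP23]{KMP23} E. Kosygina, T. Mountford and J. Peterson, Convergence and nonconvergence of scaled self-interacting random walks to Brownian motion perturbed at extrema, \emph{Ann. Probab.} 51 (2023); arXiv:2208.02589.

\bibitem[KP25]{KP25} E. Kosygina and J. Peterson, Convergence of rescaled ``true'' self-avoiding walks to the T\'oth-Werner ``true'' self-repelling motion, arXiv:2502.10960.

\bibitem[Lam60]{Lam60} J. Lamperti, Criteria for the recurrence or transience of stochastic process. I, \emph{J. Math. Anal. Appl.} 1 (1960), 314--330.

\bibitem[LV07]{LV} L. Lov\'asz and S. Vempala, The geometry of logconcave functions and sampling algorithms, \emph{Random Structures Algorithms} 30 (2007), 307--358.

\bibitem[Mar26]{Mar26} L. Mar\^ech\'e, True self-repelling motion above a general barrier, arXiv:2602.21775.

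\bibitem[MM23]{MM} L. Mar\^ech\'e and T. Mountford, Limit theorems for the trajectory of the self-repelling random walk with directed edges, arXiv:2306.04320.

\bibitem[NR06]{NR06} C.~M. Newman and K. Ravishankar, Convergence of the T\'oth lattice filling curve to the T\'oth-Werner plane filling curve, \emph{ALEA} 1 (2006).

\bibitem[T94]{T94} B. T\'oth, ``True'' self-avoiding walks with generalized bond repulsion on $\Z$, \emph{J. Stat. Phys.} 77 (1994), 17--33.

\bibitem[T95]{T95} B. T\'oth, The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems, \emph{Ann. Probab.} 23 (1995), 1523--1556.

\bibitem[T96]{T96} B. T\'oth, Generalized Ray-Knight theory and limit theorems for self-interacting random walks on $\Z$, \emph{Ann. Probab.} 24 (1996), 1324--1367.

\bibitem[TW98]{TW98} B. T\'oth and W. Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998), 375--452.

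\bibitem[Yu26]{Yu26} Y. Yu, The polynomially self-repelling motion, arXiv:2610.38591.

\end{thebibliography}

\end{document}
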